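# Kolmogorov's law and the sharp regularity threshold for the Katz–Pavlović model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonnegative solutions of the Katz–Pavlović model of three-dimensional turbulence on the tree of dyadic cubes. We prove that finite-energy solutions are unique. Solutions with smooth data obey the Kolmogorov bound $X_j\lesssim 2^{-11|j|/6}$ at every node and every positive time, uniformly in the viscosity. With dissipation $(-\Delta)^a$, global regularity holds if and only if $a\ge 1/3$. This threshold is new even for the scalar dyadic model with shell ratio 2. We also prove the Cheskidov–Zaya conjecture on Onsager regularity, and convergence of forced inviscid solutions to the Kolmogorov state uniformly over all scales.

## 1. Introduction

Consider the rooted tree in which every node has $N\ge1$ children. A node $j$ has generation $|j|$, parent $\bar\jmath$ and set of children $\mathcal O_j$. The model of Katz and Pavlović [KP], in the form studied by Barbato, Bianchi, Flandoli and Morandin [BBFM], is

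$$
X_j'=-\nu2^{\gamma|j|}X_j+2^{\alpha|j|}X_{\bar\jmath}^2-2^{\alpha(|j|+1)}X_j\sum_{i\in\mathcal O_j}X_i .\tag{1}
$$

Here $\nu\ge0$ and $\gamma>0$. At the root, $X_{\bar\jmath}$ stands for a constant force $f\ge0$. Put

$$
\beta=\alpha-\tfrac12\log_2N,\qquad h=\tfrac13(\alpha+\log_2N).
$$

The three-dimensional model has $N=8$ and $\alpha=5/2$, so $\beta=1$ and $h=11/6$. Dissipation $(-\Delta)^a$ corresponds to $\gamma=2a$. The case $N=1$, which we call the *chain*, is the classical dyadic model with shell ratio $2^\beta$. The physically relevant range is $1\le\beta\le5/2$.

Throughout, initial data are nonnegative and belong to $\ell^2$. A *solution* is a family of nonnegative $C^1$ functions on $[0,\infty)$ satisfying (1). Solutions exist by Galerkin approximation [BBFM].

A sequence is *rapidly decreasing* if it is $O(K^{-n})$ for every $K>1$. A datum is *smooth* if $\max_{|j|=n}X_j$ is rapidly decreasing. A solution is smooth on an interval if this holds uniformly on compact subintervals. A datum is *admissible* if

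$$
\max_{|i|=|j|=n}|X_i-X_j|\quad\text{is rapidly decreasing.}
$$

All smooth data are admissible. On the chain, all data are admissible.

### Previous results

**Viscous regularity.** For $\beta=1$, Katz and Pavlović [KP] proved blow-up when $a<1/4$. On the chain, Cheskidov [C] proved blow-up for $3\gamma<2\beta$ and global regularity for $\gamma\ge\beta$. Barbato, Morandin and Romito [BMR] proved regularity for $\gamma=2$ and $2<\beta\le5/2$.

The strongest result is due to Zhang [Z]. On the unforced chain, smooth data stay smooth if $3\gamma\ge2\beta$ and $2\gamma>\beta+\frac12$. This is sharp for $\beta>3/2$. For $\beta=1$ it leaves the range $1/3\le a\le3/8$ open. Results on the chain transfer directly to the tree only for data that are constant on each generation.

**Kolmogorov scaling.** The law $X_j\sim2^{-11|j|/6}$ is derived heuristically in [BBFM], and proved there for the stationary solution. On the inviscid chain, Barbato and Morandin [BM] proved $X_n\lesssim2^{-(\beta-1)n/3}$ for all $t>0$. They obtained the exponent $\beta/3$, up to a power of $n$, for almost every $t$. For $\beta=5/2$, Cheskidov and Zaya [CZ] obtained the exponent $3/5$ and conjectured the Onsager exponent $5/6$ for all $t>0$.

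**Uniqueness and attraction.** On the chain, see [BFM, BM, F] for uniqueness and [CFP] for $\ell^2$ convergence to the stationary solution. On the tree, Bianchi and Morandin [BiM] state uniqueness as an open problem and attraction as a conjecture.

### New results

Let $X_j^*=f\,2^{-h(|j|+1)}$ be the stationary inviscid solution.

**Theorem 1 (uniqueness and attraction).** Let $\beta>0$. Every datum has exactly one solution. If $\nu=0$ and $f>0$, it converges exponentially to $X^*$ in $\ell^2$.

**Theorem 2 (Kolmogorov bound).** Let $\beta\ge1$ and let the datum be admissible. Then

$$
X_j(t)\le C\,(1+t^{-1})\,2^{-h|j|}\qquad\text{for all } j \text{ and all } t>0 .
$$

The constant is uniform for $\nu$ in bounded subsets of $[0,\infty)$. On the chain it depends only on $\alpha,\gamma,f$.

For $N=1$ and $\beta=5/2$ we have $h=5/6$, so this proves the conjecture of [CZ]. In the three-dimensional model, $h=\frac32+\frac13$ is the decay rate of the wavelet coefficients of a $C^{1/3}$ field. The solution $X^*$ shows that the exponent is optimal.

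**Theorem 3 (sharp threshold).** Let $\beta\ge1$ and $\nu>0$.

1. If $3\gamma\ge2\beta$, every solution with admissible datum is smooth on $(0,\infty)$. If the datum is smooth, the solution is smooth on $[0,\infty)$.
2. If $3\gamma<2\beta$, every sufficiently large multiple of a nonzero smooth datum loses smoothness in finite time.

Part 2 is the tree version of Cheskidov's theorem. The new content is part 1, which includes the endpoint.

**Theorem 4 (Kolmogorov's law and the dissipation anomaly).** Let $\beta\ge1$.

1. If $\nu=0$, $f>0$ and the datum is admissible, there are $C,c>0$ with
$$\sup_j|X_j(t)/X_j^*-1|\le Ce^{-ct}\qquad(t\ge1).$$
2. Let $f=0$ and $3\gamma\ge2\beta$, and fix a smooth datum. As $\nu\to0$, the smooth viscous solutions $X^\nu(t)$ converge in $\ell^2$ to the inviscid solution $X(t)$, and
$$
\lim_{\nu\to0}2\nu\int_0^T\sum_j2^{\gamma|j|}(X_j^\nu)^2dt=\|X(0)\|^2-\|X(T)\|^2\ge\|X(0)\|^2-CT^{-2}.
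$$

We make no claim about Theorems 2–4 for $\beta<1$.

### Method

With weights $2^{-n}$, the cross terms in the linearised equation cancel. This was used for uniqueness in [BFM, BMR], and Zhang [Z] applied it to the time derivative of the solution. The resulting quadratic functional controls the Kolmogorov scale only when $\beta>3/2$.

We replace it by a non-quadratic functional with stronger weights. Its cross terms do not cancel, but the inequality of Section 3 absorbs them into its dissipation. We then apply this functional along each ray of the tree. This is possible because sibling subtrees receive the same input and therefore stay close.

## 2. Uniqueness and preliminary estimates

Set $w=2^{2\beta/3}>1$, $Z_j=2^{h(|j|+2)}X_j$ and $F=2^hf$. Then (1) becomes

$$
Z_j'=w^{|j|}D_j,\qquad D_j=Z_{\bar\jmath}^2-Z_jy_j,\qquad y_j=\mu_{|j|}+\frac1N\sum_{i\in\mathcal O_j}Z_i,\tag{2}
$$

with $\mu_n=\nu(2^\gamma/w)^n$. For approximation purposes we allow

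$$
\mu_n=\nu(2^\gamma/w)^n+\delta,\qquad 0\le\delta\le1 .
$$

In all cases $C^{-1}\mu_n\le\mu_{n+1}\le C\mu_n$, with $C$ independent of $\nu$ and $\delta$.

Along a ray from the root, write $Z_n,y_n,D_n$ for the values at generation $n$, and put $Z_{-1}=F$. Brackets $\langle\cdot\rangle$ denote the average over a uniformly random ray. The energy $\|X\|^2$ is a constant multiple of $\sum_nw^{-n}\langle Z_n^2\rangle$, and

$$
\frac12\frac d{dt}\sum_{n\le p}w^{-n}\langle Z_n^2\rangle=F^2Z_0-\langle Z_p^2Z_{p+1}\rangle-\sum_{n\le p}\mu_n\langle Z_n^2\rangle .\tag{3}
$$

Hence the energy is bounded on each interval $[0,T]$, and

$$
\sup_n\int_0^T\langle Z_n^2Z_{n+1}+\mu_nZ_n^2\rangle\,dt<\infty .\tag{4}
$$

We use the following consequence of the Arzelà–Ascoli theorem. A sequence of solutions with bounded initial energy and bounded $\nu$ has a subsequence converging componentwise, locally uniformly in time, to a solution. The same holds for Galerkin truncations, which gives existence for (2).

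**Lemma 5.** Every solution satisfies $\sup_n\int_0^T\langle Z_n^3\rangle\,dt<\infty$.

*Proof.* Let $I_n=1+\int_0^T\langle Z_n^3\rangle dt$. By (2),

$$
Z_n^3\le w^{-n-1}(Z_nZ_{n+1})'+Z_nZ_{n+1}(y_n+y_{n+1}).
$$

Average and integrate. The energy bounds the first term, and (4) bounds the terms containing $\mu_n$ and $\mu_{n+1}$. By Jensen's inequality, the rest is at most $\sum_{i=1,2}\int_0^T\langle Z_nZ_{n+1}Z_{n+i}\rangle dt$. Since

$$
Z_nZ_{n+1}Z_{n+i}=(Z_n^2Z_{n+1})^{1/2}(Z_{n+1}Z_{n+i}^2)^{1/2},
$$

Hölder's inequality and (4) give $I_n\le C\max(I_{n+1},I_{n+2})^{1/2}$. The energy bound shows that $I_n$ grows at most exponentially. Iterating therefore gives $I_n\le C^2$. ∎

**Lemma 6.** Let $Z,\tilde Z$ solve (2), and let $j,j'$ be nodes of generation $n$ with $Z_{\bar\jmath}\equiv\tilde Z_{\bar\jmath'}$. Identify the subtrees rooted at $j$ and $j'$, and let $d_i$ denote $Z-\tilde Z$ at depth $i$ in them. Then

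$$
\sum_{i\ge0}(2w)^{-i}\langle d_i(t)^2\rangle\le\sum_{i\ge0}(2w)^{-i}\langle d_i(0)^2\rangle ,
$$

where the averages are over rays of the subtree.

*Proof.* Put $V=Z+\tilde Z$ and $d_{-1}=0$. Then

$$
\frac12\frac d{dt}\sum_{i\le p}(2w)^{-i}\langle d_i^2\rangle
=w^n\sum_{i\le p}2^{-i}\Big\langle V_{i-1}d_{i-1}d_i-\tfrac12V_id_id_{i+1}-\tfrac12(y_i+\tilde y_i)d_i^2\Big\rangle .
$$

The first two terms telescope, so the right side is at most $w^n2^{-p-1}\langle V_p^2V_{p+1}\rangle$. By Lemma 5, its time integral tends to zero as $p\to\infty$. ∎

Taking $j=j'$ to be the root proves the uniqueness in Theorem 1.

Next take $Z=\tilde Z$ with admissible datum, and let $j,j'$ be siblings. Lemma 6 bounds $|Z_j-Z_{j'}|$ and $|y_j-y_{j'}|$, for all times, by a rapidly decreasing function of $|j|$. Moreover, $Z_j'-Z_{j'}'=w^{|j|}(Z_{j'}y_{j'}-Z_jy_j)$. So on every ray, with $M=\sup_{n\ge0}Z_n$,

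$$
y_n=\mu_n+Z_{n+1}+e_n,\qquad |e_n|\le\eta_n,\qquad|e_n'|\le\eta_n(1+M).\tag{5}
$$

The sequence $\eta_n$ is rapidly decreasing. It depends only on $N,\alpha,\gamma$, an upper bound for $\nu$, and bounds for the initial oscillation on each generation. On the chain, $\eta_n=0$.

The next lemma is a variant of the regularity criterion in [BMR]. Write $\bar Z_n=\max_{|j|=n}Z_j$.

**Lemma 7.** Suppose $\mu=\inf_n\mu_n>0$.

(a) A solution with smooth datum is smooth on some interval $[0,T]$ with $T>0$.

(b) If $\sup_{[t_0,T]}\bar Z_n\to0$, the solution is smooth on $(t_0,T]$.

*Proof.* For $t'\le t$, equation (2) gives

$$
\bar Z_n(t)\le e^{-\mu w^n(t-t')}\bar Z_n(t')+\big(1-e^{-\mu w^n(t-t')}\big)\mu^{-1}\sup_{[t',t]}\bar Z_{n-1}^2 .
$$

We also use an elementary fact. If $0\le b_n\le a_n+b_{n-1}^2$, with $a_n$ rapidly decreasing and $b_n\to0$, then $b_n$ is rapidly decreasing. Indeed, for any $K$ we eventually have $b_n\le a_n+b_{n-1}/(2K)$.

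For (a), put $a_n=\bar Z_n(0)/\mu$ and $b_n=\sup_{[0,T]}\bar Z_n/\mu$, so that $b_n\le\max(a_n,b_{n-1}^2)$. Choose $n_0$ with $a_n\le1/4$ for $n\ge n_0$, and then $T$ with $b_{n_0}\le1/2$. Then $b_n\to0$, and the fact applies.

For (b), take $t_n=t_{n-1}+\epsilon/n^2$ with $\epsilon>0$ arbitrarily small. Apply the fact to $b_n=\sup_{[t_n,T]}\bar Z_n/\mu$ and $a_n=C\exp(-\epsilon\mu w^n/n^2)$. ∎

## 3. The local inequality

In Sections 3 and 4 we assume $\beta\ge1$, so $w\ge2^{2/3}>1.5874$. All decimals below are exact constants. Put $\theta=0.9999$ and $\kappa=0.121$, and choose the remaining parameters as follows.

| | $\sigma$ | $\omega$ | $\lambda$ | $g(\tau)$ |
|---|---|---|---|---|
| $w\le2$ | $1.0001$ | $1.587$ | $1$ | $0.27(1-4\tau)_+$ |
| $w>2$ | $w/2$ | $0.9w$ | $2/w$ | $0$ |

In both cases $1<\sigma<w$, $\omega<w$, $\lambda\le1$, and

$$
\begin{gathered}
0\le2\sigma-w\le0.413,\qquad wg\le0.54,\qquad w\lambda\le2,\\
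\sigma\omega\lambda^2\ge1.587,\qquad\tfrac{14}{15}\theta\omega\ge1.48\,\sigma,\qquad1.6\,\theta\omega^2\ge4\sigma .
\end{gathered}\tag{6}
$$

Let $\chi(\tau)=\int_0^\tau sg(s)\,ds$.

A *state* is a triple $(U,Z,y)$ with $U,y\ge0$ and $Z>0$. It will stand for $(Z_{n-1},Z_n,y_n)$. Put $D=U^2-Zy$ and define

$$
\Phi=\begin{cases}\dfrac{D^2}2,&D\le0,\\[2mm]\dfrac{D^2}2+U^4\chi\Big(\dfrac D{U^2}\Big)+\dfrac{\lambda D^4}{32\,U^2Z^2},&D>0.\end{cases}
$$

This function is $C^1$. We write its derivatives as

$$
\partial_U\Phi=UD\,m,\qquad\partial_y\Phi=-ZD\,q,\qquad D\,\partial_Z\Phi=-\Delta .\tag{7}
$$

For $D\le0$ we have $m=2$, $q=1$ and $\Delta=yD^2$. For $D>0$, put $\tau=D/U^2\in(0,1]$ and $u=D/(16Z^2)$. Differentiation gives

$$
\begin{aligned}
m&=2+2(1-\tau)g(\tau)+4\chi(\tau)/\tau+\lambda\tau(4-\tau)u,\\
q&=1+g(\tau)+2\lambda\tau u,\\
\Delta&=\frac{U^2D^2}Z\big[(1-\tau)(1+g(\tau))+\lambda\tau(2-\tau)u\big].
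\end{aligned}
$$

We split the dissipation as $\Delta=A+B$. The part $A$ will control the interaction with the next generation, and $B$ the interaction with the previous one.

For $D\le0$, let $B=\frac34yD^2$. For $D>0$, let $B=bU^2D^2/Z$, where

$$
\begin{aligned}
b&=(1-\tau)\big(\tfrac1{15}+g(\tau)\big)+\lambda\tau b_1,\\
b_1&=(2-\tau)u-0.1\,(1-\kappa\tau/u)_+-0.16\,(1-\tau)u\,\mathbf 1_{u\ge1/4}.
\end{aligned}
$$

We have $B\ge0$. Indeed, if $u\ge\kappa$, then $b_1\ge u-0.1>0$. If $u<\kappa$, then

$$
b_1\ge u-(1-\tau)\big(0.1\cdot\mathbf 1_{\tau\le u/\kappa}-u\big),\tag{8}
$$

and $\tau(0.1\cdot\mathbf 1_{\tau\le u/\kappa}-u)\le u(0.1-u)_+/\kappa<1/15$.

To describe $A$, normalise $Z=1$ and write $x=D$ and $P=U^2=x+y$. Then $A=yA_1+A_2$. For $x\le0$, $A_1=x^2/4$ and $A_2=0$. For $x>0$,

$$
A_1=\tfrac{14}{15}x^2+0.01\,\lambda\frac{x^4}P\mathbf 1_{x\ge4},\qquad
A_2=0.1\,\lambda x^3\Big(1-\frac{1.936}P\Big)_+ .
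$$

In particular, $A\ge0$ and $A_1\le2\Phi$.

**Proposition 8.** Consider two consecutive states $(U,Z,y)$ and $(Z,\hat Z,\hat y)$. Marking the quantities of the second with hats,

$$
ZD\hat D\,(\sigma\hat m-wq)\le\theta A+\sigma\omega\hat B+(\hat Z-y)_+(2\Phi+3Z^4).
$$

*Proof.* Both sides are homogeneous of degree five, so take $Z=1$. Write $x=D$, $P=x+y$, $r=\hat Z$ and $\tau=\hat D=1-r\hat y$. Since $A_1\le2\Phi$, it suffices to prove

$$
x\tau(\sigma\hat m-wq)\le\theta(rA_1+A_2)+\sigma\omega\hat B+3(r-y)_+ .\tag{9}
$$

For $x>0$ we have $q=1+g(x/P)+\lambda x^2/(8P)$. For $\tau\le0$, (6) gives

$$
\sigma\omega\hat B\ge1.19\,\lambda^{-2}(\tau^2+|\tau|^3)/r .
$$

**Case 1: $x\le0\le\tau$.** The left side of (9) is nonpositive, because $\sigma\hat m\ge2\sigma\ge w$.

**Case 2: $x,\tau\le0$.** The left side is at most $0.413|x\tau|\le\theta rx^2/4+1.19\tau^2/r$.

**Case 3: $\tau\le0<x$.** The left side is at most $x|\tau|\big(0.54+x^2/(4P)\big)$. We have

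$$
\tfrac{14}{15}\theta rx^2+1.19\,\tau^2/r\ge2x|\tau| ,
$$

which suffices when $x<4$. For $x\ge4$, the three remaining terms on the right side give, by AM–GM,

$$
0.01\,\theta\lambda\frac{x^4r}P+0.0516\,\theta\lambda x^3+1.19\frac{|\tau|^3}{\lambda^2r}\ \ge\ \frac{|\tau|x^{7/3}}{4P^{1/3}}\ \ge\ \frac{|\tau|x^3}{4P}.
$$

**Case 4: $x,\tau>0$.** Put

$$
k=\frac{\omega\tau}{rx},\qquad u=\frac\tau{16r^2},\qquad S=\frac xr=\frac{16\omega u}k,\qquad s=\frac x{x+r}=\frac S{1+S}.
$$

Thus $\tau,u$ are the parameters of the second state, and $x^2=16\omega^2\tau u/k^2$.

We first reduce (9) to a scalar inequality. The function $wg$ is nonincreasing with Lipschitz constant at most $2.16$, so

$$
wx\tau\big(g(s)-g(x/P)\big)\le2.16\,\frac{x^2(r-y)_+}{P(x+r)}\le3(r-y)_+ .
$$

Since $w/8\ge0.1936$ and $\tau\le1$, we also have

$$
\frac{w\lambda x^2}{8P}+\frac{\theta A_2}{x\tau}\ge0.1\,\theta\lambda x^2\ge\frac{4\sigma\lambda\tau u}{k^2},\qquad
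\frac{\theta rA_1}{x\tau}\ge\frac{1.48\,\sigma}k .
$$

Dividing (9) by $\sigma x\tau$, we see that it suffices to prove $G\ge0$, where

$$
G=\frac w\sigma(1+g(s))+\frac{1.48}k+\frac{4\lambda\tau u}{k^2}+k\hat b-\hat m .
$$

If $w\le2$, then $4\chi(\tau)/\tau$ equals $0.27(2\tau-16\tau^2/3)\le0.051$ for $\tau\le1/4$, and equals $0.01125/\tau$ for $\tau\ge1/4$. Hence

$$
4\chi(\tau)/\tau\le0.012\,\tau+0.07(1-\tau).
$$

In this case also $w/\sigma\ge1.587$ and $1.587\cdot0.27>0.425$. Let $\ell=0.425\min(1,4s)$ if $w\le2$, and $\ell=0$ if $w>2$. For all $w$ we obtain

$$
G\ge(1-\tau)G_0+\tau\Big(\frac{1.48}k-\ell+\lambda H\Big),\tag{10}
$$

where

$$
G_0=\frac{1.48}k+\frac k{15}+(k-2)g(\tau)-0.483,\qquad H=kb_1-(4-\tau)u+\frac{4u}{k^2}.
$$

From now on we repeatedly use $c_1k+c_2/k\ge2\sqrt{c_1c_2}$. For $k\ge2$ this gives $G_0>0$ directly. For $k\le2$ it gives $G_0\ge1.48/k+0.27k-1.023>0$.

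When $w>2$, the right side of (10) is affine in $\lambda$ and positive at $\lambda=0$. So for every $w$ it suffices to treat $\lambda=1$. Put

$$
\Gamma_1=k-3+\frac4{k^2}=\frac{(k-2)^2(k+1)}{k^2}\ge0,\qquad\Gamma_0=1.84k-4+\frac4{k^2}.
$$

By AM–GM, $\Gamma_0\ge3\cdot1.84^{2/3}-4>0$.

*(a) $k\le2$.* Here $H\ge u\big(\tau\Gamma_1+(1-\tau)\Gamma_0\big)-0.1k\ge-0.2$, while $1.48/k-\ell\ge0.315$.

*(b) $k\ge2$ and $u\ge\kappa$.* We show that $H+1.48/k\ge0.425$. For fixed $k$ and $u$, the function $H$ is concave in $\tau$, so we need only check $\tau=0$ and $\tau=1$.

If $\tau=0$ and $u<1/4$, then $H\ge\kappa(2k-4)-0.1k$. Hence

$$
H+1.48/k\ge2\sqrt{0.142\cdot1.48}-0.484>0.43 .
$$

If $\tau=0$ and $u\ge1/4$, then $H\ge\Gamma_0/4-0.1k$. Hence

$$
H+1.48/k\ge2\sqrt{0.36\cdot1.48}-1>0.45 .
$$

If $\tau=1$, then

$$
H=u\Gamma_1+0.0121\,k/u-0.1k\ge0.22(k-2)\sqrt{1+1/k}-0.1k .
$$

Since $\sqrt{1+1/k}\ge1+0.44/k$ for $k\ge2$,

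$$
H+1.48/k\ge0.12k+1.2864/k-0.3432>0.44 .
$$

*(c) $k\ge2$ and $u<\kappa$.* By (8),

$$
H\ge u\Gamma_1-(1-\tau)\big[0.1k\,\mathbf 1_{\tau\le u/\kappa}-(k-1)u\big].
$$

The product of $\tau$ with the square bracket is at most

$$
\frac u\kappa\big(0.1k-(k-1)u\big)_+\le\frac{k^2}{48.4(k-1)}\le0.0207\Big(k+1+\frac2k\Big).
$$

This is less than $G_0$, because $0.0459k+1.4386/k>0.51>0.5037$. By (10), it remains to prove

$$
1.48/k+u\Gamma_1\ge\ell .\tag{11}
$$

This is trivial if $w>2$, so let $w\le2$. Then $u\Gamma_1\ge3SJ$, where $J=k\Gamma_1/76.2$. Using $k^2\ge9k-20.25$,

$$
76.2\,(J+1.48/k)\ge6k+116.776/k-20.25>32.6>76.2\cdot0.425 .
$$

Thus $J\ge J_0:=0.425-1.48/k$, which proves (11) when $S\ge1/3$.

If $S<1/3$, then

$$
0.425-\ell=0.425\,\frac{1-3S}{1+S}\ge0.31(1-3S).
$$

When $J_0\le0.31$, this gives $3SJ+0.425-\ell\ge J_0$, which implies (11). When $J_0>0.31$, we have $k>12$. Then $J>1$, and $3SJ\ge3S\ge\ell$. ∎

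## 4. The Kolmogorov bound and global regularity

On a ray, define

$$
\rho_n=Z_{n-1}^2-Z_n(Z_{n+1}+\mu_n)=D_n+Z_ne_n .
$$

Multiplying by $Z_n$ gives the flux identity

$$
Z_n^2Z_{n+1}+\mu_nZ_n^2=Z_{n-1}^2Z_n-Z_n\rho_n .\tag{12}
$$

**Proposition 9.** For an admissible datum, on every ray and for all $t>0$,

$$
Z_n\le C(1+t^{-1}),\qquad|\rho_n|\le C\sigma^{-n/2}(1+t^{-1})^2 .\tag{13}
$$

The constant depends only on $w,\gamma,F$ and the sequence $\eta_n$ in (5).

We first record why these bounds give smoothness.

**Lemma 10.** Suppose that $\inf_n\mu_n>0$ and that (13) holds on every ray for $0<t\le T$. Then the solution is smooth on $(0,T]$.

*Proof.* Fix $t_0>0$. The following bounds are uniform over rays and over $t\in[t_0,T]$. Summing (12) gives $\sum_iZ_i^2\le C$. So for $n\ge2$ there is $i\in[n/2,n)$ with $Z_i^2\le C/n$. Summing (12) from $i+1$ to $n$ gives

$$
\mu_nZ_n^2\le C/n+C\sigma^{-n/4}.
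$$

Now apply Lemma 7(b). ∎

*Proof of Proposition 9.* Take $\delta>0$ in $\mu_n$, and replace the datum by

$$
Z_j(0)\mathbf 1_{|j|\le1/\delta}+\delta e^{-|j|^2}.
$$

This does not increase the oscillation on any generation, so (5) holds uniformly in $\delta$. All components stay strictly positive. By Lemma 7(a), the solution is smooth on a maximal interval $[0,T_*)$.

Fix a ray and work on this interval. Put $M=\sup_{n\ge0}Z_n$ and

$$
\Phi_n=\Phi(Z_{n-1},Z_n,y_n),\qquad L=\sum_{n\ge0}\sigma^n\Phi_n,\qquad\mathcal D=\sum_{n\ge0}(\sigma w)^n\Delta_n .
$$

Since $\Phi_n\le C(D_n^2+Z_{n-1}^6/Z_n^2)$, our datum has $L(0)<\infty$. The constants below do not depend on $\delta$, on the ray, or on $L(0)$.

**Step 1: evolution of $L$.** Put $D_{-1}=0$. By (2), (5) and (7),

$$
\Phi_n'=w^{n-1}Z_{n-1}D_{n-1}D_nm_n-w^n\Delta_n-Z_nD_nq_n\big(w^{n+1}D_{n+1}+e_n'\big).
$$

For the partial sum $L_p=\sum_{n\le p}\sigma^n\Phi_n$, this gives

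$$
\begin{aligned}
L_p'={}&\sum_{n<p}(\sigma w)^nZ_nD_nD_{n+1}(\sigma m_{n+1}-wq_n)-\sum_{n\le p}(\sigma w)^n\Delta_n\\
&-\sum_{n\le p}\sigma^nZ_nD_nq_ne_n'-w(\sigma w)^pZ_pD_pq_pD_{p+1}.
\end{aligned}
$$

Apply Proposition 8 to the first sum. This uses the fraction $\theta<1$ of each $A_n$ and the fraction $\omega/w<1$ of each $B_n$. By (5), $(Z_{n+1}-y_n)_+\le\eta_n$.

For the last two terms, use (5) and the bound $|ZDq|\le C(U+Z)\sqrt\Phi$, which follows from $D\le U^2$. Since $\eta_n$ is rapidly decreasing, we obtain

$$
L_p'+c\sum_{n\le p}(\sigma w)^n\Delta_n\le C(1+L_p+M^4)+C(\sigma w)^{2p}(1+M)^2D_{p+1}^2 .
$$

By smoothness, $M$ is locally bounded on $[0,T_*)$, and the last term tends to zero locally uniformly as $p\to\infty$. Gronwall's lemma shows that $L$ is locally bounded. Letting $p\to\infty$,

$$
L(t)-L(t')\le\int_{t'}^t\big[C(1+L+M^4)-c\mathcal D\big]\qquad(0\le t'<t<T_*).\tag{14}
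$$

**Step 2: $M^4\le C(1+L)$.** Since $\Phi_n\ge D_n^2/2$,

$$
|\rho_n|\le C\sigma^{-n/2}(\sqrt L+M).\tag{15}
$$

This is summable because $\sigma>1$. Summing (12) gives

$$
Z_n^2Z_{n+1}+\mu_nZ_n^2\le\Pi:=CM(1+\sqrt L+M).
$$

Using $\mu_{n+1}\le C\mu_n$, we deduce

$$
Z_n^3=Z_nZ_{n+1}Z_{n+2}+\mu_{n+1}Z_nZ_{n+1}+Z_n\rho_{n+1}\le\Pi^{1/2}M^{3/2}+C\Pi .
$$

Taking the supremum over $n$ gives $M^3\le C\Pi$, and the claim follows.

**Step 3: $L^2\le C(1+L)^{3/4}\mathcal D$.** Put $R=(1+L)^{1/4}$. Each state on the ray has $Z\le CR$, $|D|\le CR^2$ and $\Phi\le R^4$. We claim that

$$
\Phi^2\le CR^3\Delta .
$$

If $D\le0$, this follows from $\Delta\ge|D|^3/Z$. It is also immediate if $\Delta\ge R^5$. In the remaining case, $D>0$ and $\lambda D^4/(16Z^3)\le\Delta\le R^5$. Therefore

$$
\Phi\le C\Big(D^2+\frac{D^3}{Z^2}\Big)\le C\big(Z^{3/2}\Delta^{1/2}+D^{1/3}\Delta^{2/3}\big)\le CR^{3/2}\Delta^{1/2}.
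$$

Since $\sigma<w$, Cauchy–Schwarz now gives

$$
L^2\le\sum_n(\sigma/w)^n\sum_n(\sigma w)^n\Phi_n^2\le CR^3\mathcal D .
$$

**Step 4: $L\le C(1+t^{-4})$.** By Steps 2 and 3, the integrand in (14) is bounded above by a constant. It is at most $-cL^{5/4}$ whenever $L$ exceeds some constant $K_0$.

Let $\psi(t)=K_0+Kt^{-4}$ with $cK^{1/4}\ge4$, so that $\psi'\ge-c\psi^{5/4}$. Near $t=0$ we have $L\le\psi$. Suppose $L(t_1)>\psi(t_1)$, and let $t_0=\sup\{t<t_1:L(t)\le\psi(t)\}$. By (14), $L$ has no upward jumps, so $L(t_0)\le\psi(t_0)$. Then

$$
L(t_1)\le\psi(t_0)-c\int_{t_0}^{t_1}\psi^{5/4}\le\psi(t_1),
$$

a contradiction.

**Step 5: removing the approximation.** Steps 2 and 4 and (15) give (13) on $(0,T_*)$. If $T_*$ were finite, (13) would hold at $T_*$ by continuity of the components. Lemmas 10 and 7(a) would then extend smoothness beyond $T_*$. Hence $T_*=\infty$.

As $\delta\to0$, the approximations converge componentwise to the solution of the original problem, by compactness and uniqueness. The bounds (13) pass to the limit. ∎

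**Proof of Theorem 2.** This is the first bound in (13). The stated dependence of the constant follows from that of $\eta_n$. ∎

**Proof of Theorem 3(1).** The condition $3\gamma\ge2\beta$ means $2^\gamma\ge w$, so $\inf_n\mu_n=\nu>0$. Proposition 9 and Lemma 10 give smoothness on $(0,\infty)$. For smooth data, Lemma 7(a) covers the initial time. ∎

## 5. Blow-up, attraction and the inviscid limit

From now on $\delta=0$.

**Proof of Theorem 3(2).** We use a standard Riccati argument; compare [C, Z]. Here $\mu_n$ decays geometrically, so there is $\zeta\in(1,w^2)$ with $\sum\zeta^n\mu_n^2<\infty$. For a smooth solution, put

$$
Y=\sum_n(\zeta/w)^n\langle Z_n\rangle,\qquad Q=\sum_n\zeta^n\langle Z_n^2\rangle .
$$

Cauchy–Schwarz gives $Y^2\le CQ$ and

$$
Y'=F^2+\zeta Q-\sum_n\zeta^n\langle Z_nZ_{n+1}+\mu_nZ_n\rangle\ge(\zeta-1)Q-C\nu\sqrt Q\ge cY^2-C\nu^2 .
$$

If $Y(0)$ is large, $Y$ cannot remain finite for all time. ∎

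**Proof of attraction in Theorem 1.** We adapt the relative energy argument of [CFP]. Truncate (2) at generation $p$ by setting $y_j=Z_j$ for $|j|=p$. The outflow in (3) becomes $\langle Z_p^3\rangle\ge0$, so the energy bound persists. By compactness and uniqueness, the truncated solutions converge componentwise to the solution as $p\to\infty$.

For the truncated system, let $W_p=\sum_{n\le p}w^{-n}\langle(Z_n-F)^2\rangle$. Combine (3) with the identity

$$
\frac d{dt}\sum_{n\le p}w^{-n}\langle Z_n\rangle=F^2+\tfrac12Z_0^2+\tfrac12\sum_{n=1}^p\langle(Z_n-Z_{n-1})^2\rangle-\tfrac32\langle Z_p^2\rangle .
$$

The result is

$$
W_p'=-F\sum_{n=0}^p\langle(Z_n-Z_{n-1})^2\rangle-\langle(Z_p-F)^2(2Z_p+F)\rangle .
$$

We have $(Z_n-F)^2\le(n+1)\sum_{i=0}^n(Z_i-Z_{i-1})^2$ and $\sum(n+1)w^{-n}<\infty$. Hence $W_p'\le-cW_p$, with $c>0$ independent of $p$. Fatou's lemma gives

$$
\sum_nw^{-n}\langle(Z_n(t)-F)^2\rangle\le Ce^{-ct}.\tag{16}
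$$

The left side is a constant multiple of $\|X(t)-X^*\|^2$. ∎

**Proof of Theorem 4(1).** The constant $c>0$ may decrease from line to line. By (16), $|Z_n-F|\le C(Nw)^{n/2}e^{-ct}$ on every ray. So for a small $\epsilon>0$, we have $|Z_n-F|\le Ce^{-ct}$ whenever $n\le\epsilon t+1$. For larger $n$, sum (12) and use (13). Together these give, for $t\ge1$,

$$
Z_n^2Z_{n+1}=F^3+O(e^{-ct})\qquad\text{uniformly in } n\ge-1\text{ and in the ray.}
$$

Since $Z_n\le C$, the $Z_n$ are also bounded below for large $t$. Thus $l_n=\log(Z_n/F)$ is a bounded sequence with $|2l_n+l_{n+1}|\le Ce^{-ct}$. It follows that

$$
\sup_n|l_n|\le\tfrac12\sup_n|l_n|+Ce^{-ct}.
$$

As $Z_j/F=X_j/X_j^*$, this proves the claim for large $t$. Theorem 2 covers the remaining $t\ge1$. ∎

**Proof of Theorem 4(2).** By compactness and uniqueness, $X^\nu\to X$ componentwise. Theorem 2 provides a majorant in $\ell^2$ that is independent of $\nu\le1$. Hence $X^\nu(T)\to X(T)$ in $\ell^2$.

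By Theorem 3, $X^\nu$ is smooth, so the flux in (3) vanishes as $p\to\infty$. Therefore

$$
2\nu\int_0^T\sum_j2^{\gamma|j|}(X_j^\nu)^2dt=\|X(0)\|^2-\|X^\nu(T)\|^2 .
$$

Let $\nu\to0$. The final inequality is [BBFM, Theorem 2.1], which states that $\|X(T)\|^2\le CT^{-2}$ for every solution with $\beta>0$ and $f=\nu=0$. ∎

## References

- **[BBFM]** D. Barbato, L. A. Bianchi, F. Flandoli, F. Morandin, *A dyadic model on a tree*, J. Math. Phys. 54 (2013); arXiv:1207.2846.
- **[BFM]** D. Barbato, F. Flandoli, F. Morandin, *A theorem of uniqueness for an inviscid dyadic model*, C. R. Math. Acad. Sci. Paris 348 (2010), 525–528.
- **[BM]** D. Barbato, F. Morandin, *Positive and non-positive solutions for an inviscid dyadic model: well-posedness and regularity*, arXiv:1201.2693.
- **[BMR]** D. Barbato, F. Morandin, M. Romito, *Smooth solutions for the dyadic model*, Nonlinearity 24 (2011), 3083–3097.
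- **[BiM]** L. A. Bianchi, F. Morandin, *Structure function and fractal dissipation for an intermittent inviscid dyadic model*, Comm. Math. Phys. 356 (2017), 231–260.
- **[C]** A. Cheskidov, *Blow-up in finite time for the dyadic model of the Navier–Stokes equations*, Trans. Amer. Math. Soc. 360 (2008), 5101–5120.
- **[CFP]** A. Cheskidov, S. Friedlander, N. Pavlović, *An inviscid dyadic model of turbulence: the global attractor*, Discrete Contin. Dyn. Syst. 26 (2010), 781–794.
- **[CZ]** A. Cheskidov, K. Zaya, *Regularizing effect of the forward energy cascade in the inviscid dyadic model*, Proc. Amer. Math. Soc. 144 (2016); arXiv:1310.7612.
- **[F]** N. Filonov, *Uniqueness of the Leray–Hopf solution for a dyadic model*, arXiv:1506.07480.
- **[KP]** N. H. Katz, N. Pavlović, *Finite time blow-up for a dyadic model of the Euler equations*, Trans. Amer. Math. Soc. 357 (2005), 695–708.
- **[Z]** Z. Zhang, *Sharp regularity thresholds for viscous Katz–Pavlović dyadic models*, arXiv:2609.21312 (2026).
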